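\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\init}{Init}
\DeclareMathOperator{\term}{Term}

\begin{document}

\title[The basis theorem for the semiring $B_2$]{A short proof of the basis theorem\\ for the Brandt semiring $B_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shaprynski\u\i\ recently found a finite identity basis for the 5-element Brandt semigroup $B_2$ regarded as an additively idempotent semiring. We give a short proof of his theorem. If an inequality between a word and a polynomial does not follow from the basis, then a valuation in $B_2$ that refutes it can be read off from a single prefix of the word. No prior description of the identities of $B_2$ is needed.
\end{abstract}

\maketitle

\section{Introduction and summary}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a semilattice $(S,+)$ equipped with an associative multiplication that distributes over addition on both sides. Inverse semigroups provide many examples. If any two elements of an inverse semigroup have a meet in the natural partial order, then this meet can serve as the addition, and the semigroup is said to be \emph{naturally semilattice-ordered}; see~\cite{Lawson-99} for background. This note concerns the Brandt semigroup
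$$B_2=\{0,e_{11},e_{12},e_{21},e_{22}\},$$
formed by the zero $2\times2$-matrix and the four matrix units. Its semiring operations are
$$a+b=\begin{cases}
a&\text{if }a=b,\\
0&\text{if }a\ne b,
\end{cases}
\qquad
e_{ij}e_{kl}=\begin{cases}
e_{il}&\text{if }j=k,\\
0&\text{if }j\ne k,
\end{cases}
\qquad a0=0a=0.$$

An \emph{identity basis} of an algebra is a set of its identities from which all the others can be deduced. As a semigroup, $B_2$ has a finite identity basis (see~\cite{Volkov-19}), whereas the monoid $B_2^1$ has none, either as a semigroup~\cite{Perkins-68} or as a semiring~\cite{Jackson-22,Volkov-21}. Jackson, Ren and Zhao~\cite[Problem~7.7]{Jackson-22} asked which finite naturally semilattice-ordered inverse semigroups have a finite basis of semiring identities, and they raised the question for $B_2$ in particular. For semigroups whose subgroups are trivial, Gusev and Volkov~\cite{Gusev-23} reduced the problem to the case of $B_2$. Shaprynski\u\i\ first dealt with the subsemiring $B_0=B_2\setminus\{e_{21}\}$ in~\cite{Shaprynskii-24} and then settled the case of $B_2$ in~\cite{Shaprynskii-26}. Shao and Yue~\cite{Shao-26} have since answered the general question, and they quote his theorem for the finite basability of $B_2$.

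To state the theorem, we use the terminology of~\cite{Shaprynskii-26}. A \emph{word} is a product of letters, and a \emph{polynomial} is a finite nonempty sum of nonempty words. Modulo the ai-semiring axioms, every term is a polynomial. We write $\mathbf q\le\mathbf p$ for the identity $\mathbf q+\mathbf p\approx\mathbf p$; in the corresponding order on $B_2$, the element $0$ is the greatest one.

\begin{theorem}[Shaprynski\u\i~\cite{Shaprynskii-26}]
\label{basis}
Relative to the ai-semiring axioms, $B_2$ has the identity basis $\Sigma$ that consists of
\begin{align}
\label{rook}
x_2z_2&\le x_1z_1+x_1z_2+x_2z_1,\\
\label{crossing}
x_1yz_2&\le x_1yz_1+x_2yz_2,
\end{align}
and all identities obtained from these two by erasing some of the letters $x_1,x_2,z_1,z_2$ in such a way that no word becomes empty.
\end{theorem}

The identity~\eqref{rook} goes back to Garvac$'$ki\u\i~\cite{Garvackii-71}. The original proof of Theorem~\ref{basis}, the only earlier one known to us, passes through a combinatorial criterion related to Reilly's work~\cite{Reilly-08} on semigroup identities. Let $c(\mathbf p)$ be the set of letters of a polynomial $\mathbf p$, and let $\rho(\mathbf p)$ be the least equivalence on $c(\mathbf p)\times\{1,2\}$ that identifies
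\begin{itemize}
\item all pairs $(x,1)$ such that some word of $\mathbf p$ begins with $x$;
\item all pairs $(x,2)$ such that some word of $\mathbf p$ ends with $x$;
\item $(x,2)$ with $(y,1)$ whenever $xy$ is a factor of a word of $\mathbf p$.
\end{itemize}
The classes containing the pairs from the first and the second item are denoted by $\init(\mathbf p)$ and $\term(\mathbf p)$, respectively.

\begin{theorem}[Shaprynski\u\i~\cite{Shaprynskii-26}]
\label{criterion}
The semiring $B_2$ satisfies $\mathbf p\approx\mathbf q$ exactly when $c(\mathbf p)=c(\mathbf q)$, $\rho(\mathbf p)=\rho(\mathbf q)$, $\init(\mathbf p)=\init(\mathbf q)$, and $\term(\mathbf p)=\term(\mathbf q)$.
\end{theorem}

Most of the work in~\cite{Shaprynskii-26} goes into converting this criterion into deductions from $\Sigma$. It takes two inductions along the chains that generate $\rho(\mathbf p)$, each with three cases, a dual statement, and a third induction along a word \cite[Lemmas~3--6]{Shaprynskii-26}.

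Our aim is to prove Theorem~\ref{basis} without any of this. We start from the set $L$ of \emph{all} words that lie below $\mathbf p$ modulo $\Sigma$. For prefixes of words in $L$, the relation of having a common continuation is already transitive, so there are no chains to follow. One class of this relation then gives the valuation that we need. In the proof that $\Sigma$ implies all identities of $B_2$, each of~\eqref{rook} and~\eqref{crossing} is invoked at just one place. Theorem~\ref{criterion} plays no part in the argument, but we add a brief proof of it so as to recover both results of~\cite{Shaprynskii-26}.

Several ingredients are borrowed. Studying ai-semiring identities through closed sets of words such as $L$ is standard; see~\cite{Kuril-05}. Apart from the treatment of the empty word, closure of $L$ under~\eqref{rook} says that $L$ is a strong subset in the sense of Dubreil~\cite{Dubreil-41}, or satisfies Angluin's condition for zero-reversible languages~\cite{Angluin-82}. Our relation on prefixes comes from that theory and is a variant of the Nerode equivalence. Closure under~\eqref{crossing} is the familiar exchange property of local languages (for these, see~\cite{Berstel-96}). Valuations in $B_2$ defined by colouring equivalence classes with two colours appear in~\cite[Lemma~2]{Shaprynskii-26}, and our proof of Theorem~\ref{criterion} is a condensed form of that argument together with its converse. What we contribute is the way these ideas are combined in Lemmas~\ref{prefixes} and~\ref{complete}. The proofs, which occupy the next section, use no result from the papers cited.

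\section{Proofs of Theorems~\ref{basis} and~\ref{criterion}}

Words may be empty unless stated otherwise, and $\varepsilon$ stands for the empty word. We picture a valuation $\varphi$ of the letters in $B_2$ as a directed graph with vertices $1$ and $2$. A letter $x$ is an arrow from $i$ to $j$ if $\varphi(x)=e_{ij}$, and it is not drawn if $\varphi(x)=0$. A word is a \emph{path} if its letters are consecutive arrows; $\varepsilon$ counts as a path from each vertex to itself. Note that the word and either endpoint of a path determine the other endpoint. By the definition of the operations in $B_2$,
\begin{equation}
\label{paths}
\varphi(\mathbf p)=e_{ij}\iff\text{every word of $\mathbf p$ is a path from $i$ to $j$.}
\end{equation}
Thus, for a nonempty word $\mathbf w$, the inequality $\mathbf w\le\mathbf p$ holds in $B_2$ if and only if $\mathbf w$ is a path from $i$ to $j$ whenever $\varphi(\mathbf p)=e_{ij}$.

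\begin{lemma}
\label{sound}
Every identity in $\Sigma$ is true in $B_2$.
\end{lemma}

\begin{proof}
Read erased letters as $\varepsilon$, and suppose that the right-hand side takes the value $e_{ij}$.

In~\eqref{rook}, let $x_1$ lead from $i$ to $k$. Then $z_1$ and $z_2$ both lead from $k$ to $j$. Since $x_2z_1$ leads from $i$ to $j$, it follows that $x_2$ leads from $i$ to $k$. Hence $x_2z_2$ is a path from $i$ to $j$.

In~\eqref{crossing}, let $y$ be an arrow from $k$ to $l$. Then $x_1$ leads from $i$ to $k$ and $z_2$ leads from $l$ to $j$. Hence $x_1yz_2$ is a path from $i$ to $j$.
\end{proof}

We write $\mathbf q\le_\Sigma\mathbf p$ if $\mathbf q\le\mathbf p$ can be deduced from $\Sigma$ and the ai-semiring axioms. For the next two lemmas, fix a polynomial $\mathbf p$. Let $L$ be the set of all nonempty words $\mathbf u$ with $\mathbf u\le_\Sigma\mathbf p$; it contains the words of $\mathbf p$. Let $P$ be the set of all prefixes of words in $L$, including $\varepsilon$ and these words themselves. For $\mathbf u,\mathbf v\in P$, put
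$$\mathbf u\sim\mathbf v\iff\mathbf{uz},\mathbf{vz}\in L\text{ for some word }\mathbf z.$$

\begin{lemma}
\label{prefixes}
\textup{1)} If $\mathbf u\sim\mathbf v$, $\mathbf{uz}\in L$, and $\mathbf{vz}\ne\varepsilon$, then $\mathbf{vz}\in L$.

\textup{2)} The relation $\sim$ is an equivalence on $P$, and $L$ lies in one of its classes.

\textup{3)} If $x$ is a letter and $\mathbf ux,\mathbf vx\in P$, then $\mathbf u\sim\mathbf v$ and $\mathbf ux\sim\mathbf vx$.
\end{lemma}

\begin{proof}
1) Choose $\mathbf z'$ with $\mathbf{uz}',\mathbf{vz}'\in L$. None of the words $\mathbf{vz}$, $\mathbf{uz}'$, $\mathbf{uz}$, $\mathbf{vz}'$ is empty, so~\eqref{rook} gives
$$\mathbf{vz}\le_\Sigma\mathbf{uz}'+\mathbf{uz}+\mathbf{vz}'\le_\Sigma\mathbf p.$$

2) Reflexivity and symmetry are clear, and taking $\mathbf z=\varepsilon$ shows that any two words of $L$ are related. Let $\mathbf t\sim\mathbf u\sim\mathbf v$ with $\mathbf t\ne\mathbf v$. By symmetry we may assume that $\mathbf v\ne\varepsilon$. Choose $\mathbf z$ with $\mathbf{tz},\mathbf{uz}\in L$. Then $\mathbf{vz}\in L$ by~1), so $\mathbf t\sim\mathbf v$.

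3) Choose $\mathbf z,\mathbf z'$ with $\mathbf ux\mathbf z,\mathbf vx\mathbf z'\in L$. By~\eqref{crossing},
$$\mathbf ux\mathbf z'\le_\Sigma\mathbf ux\mathbf z+\mathbf vx\mathbf z'\le_\Sigma\mathbf p.$$
Thus $\mathbf ux\mathbf z'$ and $\mathbf vx\mathbf z'$ both lie in $L$, which proves both relations.
\end{proof}

\begin{lemma}
\label{complete}
If $\mathbf w$ is a nonempty word and $\mathbf w\le\mathbf p$ holds in $B_2$, then $\mathbf w\in L$.
\end{lemma}

\begin{proof}
Let $\mathbf a$ be the longest prefix of $\mathbf w$ that belongs to $P$; it may be empty. Colour each $\mathbf u\in P$ by $\kappa(\mathbf u)=1$ if $\mathbf u\sim\mathbf a$ and by $\kappa(\mathbf u)=2$ otherwise. For a letter $x$, put
$$\varphi(x)=\begin{cases}
e_{\kappa(\mathbf u),\kappa(\mathbf ux)}&\text{if $\mathbf ux\in P$ for some word $\mathbf u$,}\\
0&\text{if there is no such $\mathbf u$.}
\end{cases}$$
By items 2) and 3) of Lemma~\ref{prefixes}, this value does not depend on the choice of $\mathbf u$.

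As $P$ is closed under prefixes, each $\mathbf u\in P$ is a path from $\kappa(\varepsilon)$ to $\kappa(\mathbf u)$: its vertices are the colours of the successive prefixes of $\mathbf u$. All words of $L$ have the same colour $j$ by Lemma~\ref{prefixes}.2), so $\varphi(\mathbf p)=e_{\kappa(\varepsilon),j}$ by~\eqref{paths}. Since $\mathbf w\le\mathbf p$ holds in $B_2$, the word $\mathbf w$ is a path from $\kappa(\varepsilon)$ to $j$ as well. The initial part $\mathbf a$ of this path ends at the vertex $\kappa(\mathbf a)=1$.

Suppose that $\mathbf a$ is followed in $\mathbf w$ by a letter $x$. Then $x$ is an arrow leaving the vertex $1$. By the definition of $\varphi$, there are words $\mathbf u\sim\mathbf a$ and $\mathbf z$ with $\mathbf ux\mathbf z\in L$. Lemma~\ref{prefixes}.1) yields $\mathbf ax\mathbf z\in L$, so $\mathbf ax\in P$, contrary to the choice of $\mathbf a$.

Hence $\mathbf w=\mathbf a$ and $j=1$. This means that $\mathbf u\sim\mathbf w$ for any $\mathbf u\in L$, and Lemma~\ref{prefixes}.1) with $\mathbf z=\varepsilon$ yields $\mathbf w\in L$.
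\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
By Lemma~\ref{sound}, $B_2$ satisfies $\Sigma$. Let $\mathbf p\approx\mathbf q$ hold in $B_2$. For each word $\mathbf w$ of $\mathbf q$, the inequality $\mathbf w\le\mathbf p$ then holds in $B_2$, so $\mathbf w\le_\Sigma\mathbf p$ by Lemma~\ref{complete}. Summing over these words, we get $\mathbf q\le_\Sigma\mathbf p$. In the same way $\mathbf p\le_\Sigma\mathbf q$, and so $\mathbf p\approx\mathbf q$ follows from $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If a letter occurs on one side of $\mathbf p\approx\mathbf q$ only, we refute the identity by sending this letter to $0$ and all others to $e_{11}$. So let $c(\mathbf p)=c(\mathbf q)=C$. A valuation that sends a letter of $C$ to $0$ sends both sides to $0$. The remaining valuations of $C$ are given by
$$\varphi_f(x)=e_{f(x,1),f(x,2)},\quad\text{where }f\colon C\times\{1,2\}\to\{1,2\}.$$
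By~\eqref{paths}, $\varphi_f(\mathbf p)=e_{ij}$ if and only if $f$ is constant on each $\rho(\mathbf p)$-class and takes the value $i$ on $\init(\mathbf p)$ and the value $j$ on $\term(\mathbf p)$. The same applies to $\mathbf q$, so the conditions of the theorem are sufficient.

Conversely, let $\mathbf p\approx\mathbf q$ hold in $B_2$. Given a $\rho(\mathbf p)$-class $K$, let $f$ be $1$ on $K$ and $2$ elsewhere. Then $\varphi_f(\mathbf q)=\varphi_f(\mathbf p)\ne0$, so $K$ is a union of $\rho(\mathbf q)$-classes. By symmetry, $\rho(\mathbf p)=\rho(\mathbf q)$. For $K=\init(\mathbf p)$, the equality $\varphi_f(\mathbf q)=\varphi_f(\mathbf p)$ shows that $f$ is $1$ on $\init(\mathbf q)$, whence $\init(\mathbf q)=\init(\mathbf p)$. The choice $K=\term(\mathbf p)$ likewise gives $\term(\mathbf q)=\term(\mathbf p)$.
\end{proof}

\end{document}
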